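\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\eee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\gap}{gap}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Fluctuations for Ising models on Erd\H{o}s-R\'enyi graphs]{Fluctuations of the magnetization for Ising models on Erd\H{o}s-R\'enyi random graphs -- the whole phase diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the quenched fluctuations of the magnetization of the Ising model on the directed or undirected Erd\H{o}s-R\'enyi graph. The mean degree may be bounded or grow at any speed, and the inverse temperature and the external field may be arbitrary bounded sequences. There are exactly three regimes: a Gaussian one, a critical window with a random quartic law, and an ordered one in which the modulus of the magnetization is Gaussian. The last regime includes all low temperatures down to the edge of the critical window, also for bounded mean degree. If $Np\to\infty$, the centering is deterministic and explicit. Earlier central limit theorems at low temperature and zero field required $Np\gg\sqrt N$.
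\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Description of the model}
Let $\eps_{i,j}$, $1\le i,j\le N$, be independent Bernoulli variables with parameter $p=p(N)$. They indicate the edges of a directed Erd\H{o}s-R\'enyi graph. For $\beta>0$ and $h\ge0$, the dilute Curie-Weiss model of Bovier and Gayrard \cite{BG} is the random probability measure
\begin{equation}\label{eq:dilute}
\mu(\sigma)\propto\exp\Big(\frac{\beta}{2Np}\sum_{i,j=1}^N\eps_{i,j}\sigma_i\sigma_j+hM\Big),\qquad M:=\sum_{i=1}^N\sigma_i,
\end{equation}
on $\{-1,+1\}^N$. We study the \emph{quenched law} of the magnetization $M$, that is, its law under $\mu$ for a fixed graph. For $p=1$ this is classical, see \cite{Ellis}.

Kabluchko, L\"owe and Schubert \cite{KLS1,KLS2} treated $h=0$, $\beta\le1$ and $Np\to\infty$. For $\beta<1$ they proved a Central Limit Theorem. For $\beta=1$ they found three different limits, depending on the behaviour of $p^4N^3$. In \cite{KLS3} they proved Central Limit Theorems for $\beta>1$ and for $h>0$ when $p^3N\to\infty$, and suggested that variants should hold whenever $Np\to\infty$. Deb and Mukherjee \cite{DebM} reached these two regimes on approximately regular graphs of degree much larger than $\sqrt N$.

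For bounded mean degree, Giardin\`a, Giberti, van der Hofstad and Prioriello \cite{GGHP} proved a quenched Central Limit Theorem for fixed parameters in the uniqueness regime, that is, at high temperature or in a non-zero field. Recently Prodromidis and Sly \cite{PS} found the limit at the critical temperature of the undirected graph $G(N,d/N)$ with $d$ fixed; it is a random measure. Fluctuations of the free energy are studied in \cite{CO,PS}, and the annealed model in \cite{ADS,Ei}.

These results leave out the low temperature phase at zero field when $Np=O(\sqrt N)$, as well as the passage between the phases on such graphs. We close both gaps. It is convenient to work with the more general measure
\[
\mu(\sigma)=\frac1{Z(h)}\exp\Big(\sum_{i<j}J_{ij}\sigma_i\sigma_j+hM\Big),
\]
where the $J_{ij}$ are independent copies of a random variable $J\ge0$. The law of $J$ and the field $h$ may depend on $N$. Put
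\[
t_{ij}:=\tanh J_{ij},\quad t:=\tanh J,\quad \lambda:=N\E t,\quad a:=N\E t^2,\quad J_*:=\operatorname{ess\,sup}J.
\]
Our only standing assumption is that, for some constant $\Lambda$,
\begin{equation}\label{eq:A}
J_*\le\Lambda,\qquad 0<\lambda\le\Lambda,\qquad 0\le h\le\Lambda .
\end{equation}
The model \eqref{eq:dilute} corresponds to $J_{ij}=\frac\beta{2Np}(\eps_{i,j}+\eps_{j,i})$. It satisfies \eqref{eq:A} if $\beta$ and $h$ are bounded and $\inf_N Np>0$, and then $J_*\le\beta/(Np)$. The undirected graph is covered in the same way.

The ordered phase is described by the Bethe recursion. For a field $u\ge0$ let $X(u)\in[0,1]$ be the maximal solution of the distributional equation
\begin{equation}\label{eq:rde}
X\overset{d}{=}\tanh\Big(u+\sum_{j=1}^N\artanh(t_jX_j)\Big),
\end{equation}
where the $t_j$ and $X_j$ are independent copies of $t$ and $X$. The function $m(u):=\E X(u)$ is increasing and concave. We write $m:=m(h)$, and $\chi$ for the right derivative of $m(\cdot)$ at $h$.

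\subsection{Main results}
Convergence of quenched laws is understood in probability with respect to the L\'evy metric $d_L$. We denote by $\mathfrak N_{0,s}$ the centered normal law with variance $s$.

\begin{theorem}\label{thm:high}
Assume that $\sqrt N(1-\lambda)\to+\infty$ and $Nh^2=O(1-\lambda)$. Then the quenched law of
\[
\sqrt{\frac{1-\lambda}N}\Big(M-\frac{Nh}{1-\lambda}\Big)
\]
converges to $\mathfrak N_{0,1}$.
\end{theorem}

\begin{theorem}\label{thm:window}
Assume that $\sqrt N(\lambda-1)\to r$, $N^{3/4}h\to\hat h$ and $a\to\hat a$, with finite limits. Then $\hat a<1$. For $s\in\mathbb R$ let $\mathfrak M_s$ be the probability measure with density proportional to
\[
\exp\Big(\hat hx+\frac s2x^2-\frac{1+2\hat a}{12(1-\hat a)}x^4\Big).
\]
There are functions $\zeta_N$ of the couplings, converging in distribution to $\mathfrak N_{0,2\hat a/(1-\hat a)}$, such that the $d_L$-distance between the quenched law of $M/N^{3/4}$ and $\mathfrak M_{r+\zeta_N}$ tends to $0$ in probability.
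\end{theorem}

The next theorem is our main result.

\begin{theorem}\label{thm:low}
Assume that $N(mh+m^4)\to\infty$. Then $\chi$ is of order $m/(h+m^3)$, and the following holds.
\begin{enumerate}
\item There are functions $b_N$ of the couplings, with $b_N/(Nm)\to1$ in probability, such that the quenched law of
\[
\frac{|M|-b_N}{\sqrt{N\chi}}
\]
converges to $\mathfrak N_{0,1}$.
\item If $J_*\to0$, one can take $b_N=Nm$.
\end{enumerate}
\end{theorem}

In (1) one may thus center at a quenched median of $|M|$. The theorem describes $M$ completely, since given $|M|\ne0$ its sign is positive with probability $(1+\eee^{-2h|M|})^{-1}$. No further regime exists:

\begin{proposition}\label{prop:all}
Every sequence of models satisfying \eqref{eq:A} has a subsequence to which one of the three theorems applies. Theorem \ref{thm:low} applies whenever $\sqrt N(\lambda-1)\to+\infty$.
\end{proposition}

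In particular we obtain the extension suggested in \cite{KLS3}, with the Bethe value $m$ replacing the Curie-Weiss value in the centering.

\begin{corollary}\label{cor}
In the model \eqref{eq:dilute} fix $\beta$ and $h$ with $\beta>1$ or $h>0$, and let $Np\to\infty$. Let $z$ be the largest solution of $z=\tanh(\beta z+h)$. Then the quenched law of $(|M|-Nm)/\sqrt N$ converges to the centered normal law with variance $(1-z^2)/(1-\beta(1-z^2))$.
\end{corollary}

For $\beta=1$ and $Np\to\infty$ one has $a\to0$ and $1-\lambda\sim(1+3p)/(12N^2p^2)$. Hence Theorems \ref{thm:high} and \ref{thm:window} contain both theorems of \cite{KLS2}. For the undirected graph with $r=\hat h=0$ and $\hat a=1/d$, Theorem \ref{thm:window} gives the limit found in \cite{PS}. One question is left open: for bounded $Np$ we do not determine how the centering $b_N$ itself fluctuates from graph to graph.

Theorems \ref{thm:high} and \ref{thm:window} are proved by a second moment argument, as in \cite{KLS2}, combined with the graphical expansion of Aizenman, Lebowitz and Ruelle \cite{ALR}. That path counts cause the randomness of the critical limit was discovered in \cite{PS}. For Theorem \ref{thm:low} we show instead that $\av M$ is almost an affine function of the field on the scale $(N\chi)^{-1/2}$. The use of the Griffiths and GHS inequalities to analyze \eqref{eq:rde} goes back to Dembo and Montanari \cite{DM}. We reach zero field by differentiating in the couplings, in the spirit of Montanari, Mossel and Sly \cite{MMS}. Lemma \ref{lem:pair} and Proposition \ref{prop:lln} adapt two classical uniqueness arguments for concave equations, from \cite{BO} and \cite{Kr} respectively.

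\section{Technical preparation}
We write $A\lesssim B$ if $A\le CB$ for large $N$, where $C$ depends only on $\Lambda$ and on the moment exponents in use. We write $A\asymp B$ if also $B\lesssim A$. The norms $\|\cdot\|_q$ refer to the disorder. Put $\theta:=\tanh\Lambda<1$. Note that $t\le J\lesssim t$. Hence a sum $S$ of at most $N+1$ independent couplings satisfies $\E\eee^{qS}\lesssim1$ and $\E\eee^{-2S}\gtrsim1$. On $[0,1]$ we use the operation
\[
x\oplus y:=\frac{x+y}{1+xy}=\tanh(\artanh x+\artanh y)\le x+y .
\]
It is associative, and it is increasing and $1$-Lipschitz in each variable.

\subsection{Correlation inequalities}
Consider a finite Ising model with non-negative couplings and field $u\ge0$. Put
\[
Y_i:=\av{\sigma_i},\qquad C_{ij}:=\av{\sigma_i\sigma_j}-Y_iY_j,\qquad \chi_i:=\sum_jC_{ij}=\partial_uY_i .
\]
We use the following standard facts.
\begin{itemize}
\item GKS \cite{KS}: each $\av{\prod_{i\in A}\sigma_i}$ is non-negative and increases with the couplings and the field.
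\item GHS \cite{GHS}: $\av{\sigma_l\sigma_i\sigma_j}-Y_l\av{\sigma_i\sigma_j}\le Y_iC_{jl}+Y_jC_{il}$. Hence $C_{ij}$ decreases in $u$, $Y_i$ is concave in $u$, and $\chi_i\le Y_i/u$.
\item Simon \cite{Si}: for $u=0$ and $l\ne i$ we have $\av{\sigma_i\sigma_l}\le\sum_kJ_{ik}\av{\sigma_k\sigma_l}$.
\item Harris: increasing functions of independent variables are non-negatively correlated.
\end{itemize}

\begin{lemma}\label{lem:edge}
Let the superscript $-$ indicate that $J_{ij}$ has been set to $0$.
\begin{enumerate}
\item[(a)] $0\le Y_l-Y_l^-\le t_{ij}(Y_i^-C_{jl}^-+Y_j^-C_{il}^-)$ for all $l$.
\item[(b)] $0\le (Y_i^-\oplus t_{ij}Y_j^-)-Y_i\le t_{ij}(Y_i^-+Y_j^-)C_{ij}^-$.
\item[(c)] If the couplings are decreased by a total amount $S$, every $C_{kl}$ grows at most by the factor $\eee^{2S}$.
\item[(d)] $\chi_i\le1+2\sum_kJ_{ik}\chi_k$ and $\chi_i\le\cosh(2J_{ij})\chi_i^-+\sinh(2J_{ij})\chi_j^-$.
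\end{enumerate}
\end{lemma}

\begin{proof}
For every function $f$ of the spins,
\begin{equation}\label{eq:insert}
\av f=\frac{\av f^-+t_{ij}\av{f\sigma_i\sigma_j}^-}{1+t_{ij}\av{\sigma_i\sigma_j}^-}.
\end{equation}
Taking $f=\sigma_l$ and using GKS and GHS gives (a). Taking $f=\sigma_i$ gives (b).

For the rest we use duplicate variables as in \cite{Gi}. Put $s=(\sigma+\sigma')/2$ and $\omega=(\sigma-\sigma')/2$. Then
\[
Z^2C_{kl}=2\sum_{\sigma,\sigma'}\omega_k\omega_l\exp\Big(2\sum_{x<y}J_{xy}(s_xs_y+\omega_x\omega_y)+2u\sum_xs_x\Big).
\]
Every monomial in $s$ and $\omega$ has a non-negative sum, so $Z^2C_{kl}$ increases with the couplings. Since $Z$ changes at most by the factor $\eee^S$, this proves (c).

Given $s$, the non-zero $\omega_k$ form a zero-field ferromagnet with couplings $2J_{xy}$. Simon's inequality therefore yields $C_{il}\le2\sum_kJ_{ik}C_{kl}$ for $l\neq i$, which gives the first part of (d). Next,
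\[
\omega_i\,\eee^{2J_{ij}(s_is_j+\omega_i\omega_j)}=\omega_i\big(1+(\cosh 2J_{ij}-1)\omega_j^2\big)+\sinh(2J_{ij})\,\omega_i^2\omega_j .
\]
Here $\omega_i^2,\omega_j^2\in\{0,1\}$ are functions of $s$, the conditional correlations of $\omega$ are non-negative, and $Z\ge Z^-$. Hence $C_{il}\le\cosh(2J_{ij})C_{il}^-+\sinh(2J_{ij})C_{jl}^-$. Summing over $l$ completes the proof.
\end{proof}

\subsection{The Bethe map}
Fix $t_j=\tanh J_j\le\theta$ for $1\le j\le n\le N+1$, and put $S=\sum_jJ_j$. For $0\le u\le2\Lambda+1$ and $x\in[0,1]^n$ define
\[
F(u,x):=\tanh\Big(u+\sum_j\artanh(t_jx_j)\Big),\qquad U:=u+\sum_jt_jx_j,
\]
and $\gap(u,x):=F-\sum_jx_j\partial_jF$. The symbols $F_j$ and $\gap_j$ mean that the coordinate $j$ is omitted. Clearly $F\le U$. Direct differentiation gives
\begin{equation}\label{eq:der}
0\le\partial_jF\le t_j,\qquad 0\le-\partial_j\partial_kF\lesssim t_jt_kF .
\end{equation}
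This includes $j=k$. It also includes the variable $u$, if the corresponding $t_j$ is read as $1$.

Put $u_j=\artanh(t_jx_j)$ and $\tilde U=u+\sum_ju_j\asymp U$. Then
\[
\gap=\frac{\sinh2\tilde U-\sum_j\sinh2u_j}{2\cosh^2\tilde U}.
\]
Let $e_3$ be the third elementary symmetric polynomial. Expanding $\sinh$ gives the lower bound in
\begin{equation}\label{eq:gap}
\eee^{-2u-2S}\big(u+e_3(t_1x_1,\dots,t_nx_n)\big)\le\gap(u,x)\lesssim u+U^3 .
\end{equation}
The upper bound follows from $\gap\le\tanh\tilde U-(\tilde U-u)\cosh^{-2}\tilde U$.

For $c\in[0,1]$ let $\varphi_c(x):=x/(1+cx)$, so that $\frac14\le\varphi_c'\le1$ on $[0,1]$. The following lemma is the algebraic core of the proof of Theorem \ref{thm:low}. Let $y_j(\cdot)\in[0,1]$ be increasing concave functions of the field. Fix $u$ and write $y=y(u)$. For $u'>u$ write $y'=y(u')$ and $d=y'-y$. Put $\psi_j(x):=t_jx/(1+t_jxF_j(u,y))$ and
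\begin{align*}
A(u')&:=\sum_j\big[\varphi_1(t_jy_jF_j(u',y'))-\varphi_1(t_jy_jF_j(u,y))\big],\\
B(u')&:=\sum_j\big[\varphi_1(t_jy'_jF_j(u,y))-\varphi_1(t_jy_jF_j(u,y))\big],\\
P(u')&:=\sum_j\big[\varphi_1(t_jy_jF_j(u',y))-\varphi_1(t_jy_jF_j(u,y))\big],\\
Q(u')&:=\sum_j\gap_j(u,y)\,[\psi_j(y_j')-\psi_j(y_j)],\\
\Xi(u')&:=U(u',y')\sum_jt_jy_j\cdot\Big[(u'-u)^2+(u'-u)\sum_kt_kd_k+\sum_{k<l}t_kt_ld_kd_l\Big].
\end{align*}

\begin{lemma}\label{lem:pair}
\begin{enumerate}
\item[(a)] $Q=P+B-A-R$, where $0\le R\lesssim\Xi$.
\item[(b)] Let $u<u_1<u_2$ and $\alpha=(u_1-u)/(u_2-u)$. Put
\[
\mathcal Df:=f(u_1)-\alpha f(u_2)-(1-\alpha)f(u).
\]
Then $\mathcal Dy_j\ge0$ and
\[
\frac14\sum_jt_j\gap_j(u,y)\,\mathcal Dy_j\le C\alpha\,\Xi(u_2)+(B-A)(u_1)-\alpha(B-A)(u_2).
\]
\item[(c)] Let the $t_j$ be independent copies of $t$, and let the $y_j(\cdot)$ be exchangeable and independent of them. Suppose that $\|y_1'\|_q\lesssim m$ for all $q$ and that $u'\lesssim m$. Suppose also that $u'-u\le\eta m$, $\E d_1\le\eta m$ and $\E d_1d_2\le\eta^2m^2$. Then $\E\,\Xi(u')\lesssim\lambda m^4\eta^{3/2}$.
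\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider
\[
\Sigma(x):=\log\Big(\eee^u\prod_j(1+t_jx_j)+\eee^{-u}\prod_j(1-t_jx_j)\Big).
\]
For each $l$, this is $\log(1+t_lx_lF_l(u,x))$ plus a term which does not depend on $x_l$. In particular $x_j\partial_j\Sigma=\varphi_1(t_jx_jF_j)$. Applying $\sum_{j\ne l}x_j\partial_j$ to $\Sigma$ shows that
\begin{equation}\label{eq:star}
\sum_{j\ne l}\varphi_1(t_jx_jF_j)-(F_l-\gap_l)\frac{t_lx_l}{1+t_lx_lF_l}\quad\text{does not depend on }x_l .
\end{equation}

Let $\Psi(w,x):=\sum_j\varphi_1(t_jy_jF_j(w,x))$, so that $A=\Psi(u',y')-\Psi(u,y)$. Start from $(u,y)$. Changing only the field changes $\Psi$ by $P$. By \eqref{eq:star}, changing only $y_l$ to $y_l'$ changes $\Psi$ by $(F_l-\gap_l)[\psi_l(y_l')-\psi_l(y_l)]$. These latter changes add up to $B-Q$.

Thus $A=P+B-Q-R$, where $-R$ is a sum of mixed second differences of $\Psi$, one for each pair of distinct variables. By \eqref{eq:der}, between $(u,y)$ and $(u',y')$ we have
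\begin{equation}\label{eq:Psi}
0\le-\partial_k\partial_l\Psi\lesssim t_kt_l\,U(u',y')\sum_jt_jy_j .
\end{equation}
This proves (a).

(b) Since $\psi_j$ is concave and $\psi_j'\ge t_j/4$, the left-hand side is at most $Q(u_1)-\alpha Q(u_2)$. Applying \eqref{eq:Psi} twice to the field variable gives $P(u_1)-\alpha P(u_2)\lesssim\alpha\Xi(u_2)$. Moreover $-R(u_1)+\alpha R(u_2)\le C\alpha\Xi(u_2)$. Now use (a).

(c) Expand $\Xi$ and integrate out the $t_j$, using $\E t^k\le\lambda/N$. Every monomial contains at least one $t_j$. Hence $\E\Xi\lesssim\lambda m^4\E[VD]$, where
\[
D=m^{-2}(u'-u+d_1)(u'-u+d_2),\qquad V=m^{-2}(u'+y_1'+\dots+y_4')^2 .
\]
Both variables have bounded moments of all orders, and $\E D\le4\eta^2$. H\"older's inequality gives $\E[VD]\le\|VD^{1/4}\|_4(\E D)^{3/4}\lesssim\eta^{3/2}$.
\end{proof}

We also need an order on distributions. For a random variable $X\in[0,1]$ put $\Phi_X(c):=\E\varphi_c(X)$. Let $TX$ denote the right-hand side of \eqref{eq:rde}. For $z,x,w,\tau\in[0,1]$ one checks that
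\begin{gather}
\varphi_c(z\oplus\tau x)-\varphi_c(z)=\frac{1-z^2}{(1+cz)^2}\,\tau\,\varphi_{\tau(c\oplus z)}(x),\notag\\
0\le-\partial_z\partial_x\varphi_c(z\oplus\tau x\oplus w)\le2\tau(c+z+x+w).\label{eq:mixed}
\end{gather}
Replacing the inputs of $T$ one at a time, the first formula gives
\begin{equation}\label{eq:lind}
\Phi_{TX}(c)-\Phi_{TX'}(c)=\sum_{j=1}^N\E\Big[\frac{1-Z_j^2}{(1+cZ_j)^2}\,t_j\,(\Phi_X-\Phi_{X'})\big(t_j(c\oplus Z_j)\big)\Big].
\end{equation}
Here $Z_j$ is $F_j$ evaluated at independent inputs, each distributed as $X$ or $X'$. In particular, $T$ preserves the relation $\Phi_X\ge\Phi_{X'}$ on $[0,1]$.

Finally, let $x'$ be a copy of $x$ which is independent of $z$. For smooth $\Psi$, Hoeffding's formula (used in this way in \cite{Ne}) reads
\begin{equation}\label{eq:hoeff}
\E\Psi(z,x)-\E\Psi(z,x')=\int_0^1\!\!\int_0^1\partial_1\partial_2\Psi(s,s')\Cov(\mathbf 1_{z>s},\mathbf 1_{x>s'})\,ds\,ds' .
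\end{equation}

\subsection{The recursion}
Put independent copies of $t$ on the edges of the $N$-ary tree, and iterate $F$ from the value $1$ at depth $k$. By \eqref{eq:der}, the value at the root is increasing and concave in $u$. As $k\to\infty$ it decreases to $X(u)$. This constructs all $X(u)$ on one probability space. The function $X(\cdot)$ is increasing, concave and upper semicontinuous, hence continuous on $[0,\infty)$. Put
\[
\kappa:=h+m^3 .
\]

\begin{lemma}\label{lem:tree}
Let $0\le u\le2\Lambda+1$.
\begin{enumerate}
\item[(a)] We have $u\lesssim m(u)$ and $\|X(u)\|_q\lesssim m(u)$ for all $q$. Moreover,
\[
(1-\lambda)m(u)\le u\le(1-\lambda)m(u)+Cm(u)^3 .
\]
\item[(b)] If $m>0$, then $\chi\asymp m/\kappa$. For $h<u\le h+\kappa$,
\[
0\le\chi-\frac{m(u)-m}{u-h}\lesssim\chi\Big(\frac{u-h}\kappa\Big)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim follows from $X\ge\tanh u$. For $q\geq 2$ we use
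\begin{equation}\label{eq:binom}
(x+y)^{q-1}\le C_qx^{q-1}+2y^{q-1}.
\end{equation}
From $X\le U$ and $X\le F_j+t_jX_j$ we then get
\begin{align*}
\E X^q&\le u\E X^{q-1}+N\E\big[t_1X_1(F_1+t_1X_1)^{q-1}\big]\\
&\le\big(u+C_q\Lambda m(u)\big)\E X^{q-1}+2\Lambda\theta^{q-1}\E X^q .
\end{align*}
For large $q$ the last term is absorbed, and the moment bound follows. Since $U^q\lesssim u^q+S^{q-1}\sum_jt_jX_j^q$, also $\|U\|_q\lesssim m(u)$. Taking expectations in $U-CU^3\le F\le U$ completes (a).

Before proving (b) we record a consequence. By \eqref{eq:gap} and independence, the expectation of $\gap(u,(sX_j)_{j\le N})$ is at least a constant times $u+s^3\lambda^3m(u)^3$. If $\lambda\le\frac12$, then $m(u)\le2u$. Hence in all cases
\begin{equation}\label{eq:Egap}
\E\gap\big(u,(sX_j)_{j\le N}\big)\asymp u+s^3m(u)^3,\qquad 0\le s\le1 .
\end{equation}

(b) Apply Lemma \ref{lem:pair} at the base field $h$, with $n=N+1$ and with independent copies $y_j(\cdot)$ of $X(\cdot)$. Then $F_j(\cdot,y(\cdot))$ is a copy of $X(\cdot)$, independent of $t_j$ and $y_j(\cdot)$. By symmetry, $\E A=\E B$. Moreover,
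\[
\E Q(u)\asymp\lambda\kappa\,(m(u)-m),\qquad \E P(u)\asymp\lambda m(u-h).
\]
The inequality $\E Q\le\E P$ gives $\chi\lesssim m/\kappa$. Thus Lemma \ref{lem:pair}(c) applies with $\eta=C(u-h)/\kappa$. Letting $u\downarrow h$ in $\E Q=\E P-\E R$ gives $\chi\gtrsim m/\kappa$.

Finally, Lemma \ref{lem:pair}(b) with $u_2=u$ yields $\kappa\,\mathcal Dm(\cdot)\lesssim\alpha m^4\eta^{3/2}$. Divide by $u_1-h$, let $u_1\downarrow h$, and use $m^3\le\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:all}]
For $u>0$, Lemma \ref{lem:tree}(a) gives $\lambda-1\le Cm(u)^2$. By continuity this extends to $u=0$, which proves the second claim. If $N(mh+m^4)$ is bounded along a subsequence, then along it $\lambda-1=O(N^{-1/2})$ from above, and
\[
Nh^2\le(1-\lambda)Nmh+CNm^3h=O\big((1-\lambda)_++N^{-1/2}\big).
\]
Hence a further subsequence satisfies the assumptions of Theorem \ref{thm:high} or \ref{thm:window}.
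\end{proof}

\section{Proof of Theorems \ref{thm:high} and \ref{thm:window}}
In both theorems $a\le\theta\lambda\le\theta+o(1)$. Passing to subsequences, we may assume that $a\to\hat a<1$. Define $J_0>0$ by $\E\tanh(J-J_0)=0$, and put
\[
w_{ij}:=\tanh(J_{ij}-J_0)=\frac{t_{ij}-\tanh J_0}{1-t_{ij}\tanh J_0}.
\]
The defining equation gives first $J_0=O(1/N)$, and then
\[
\lambda':=NJ_0=\lambda+O(1/N),\qquad N\E w_{12}^2\to\hat a .
\]
For a set $H$ of edges let $w^H=\prod_{e\in H}w_e$, and let $o(H)$ be the number of its vertices of odd degree. Put
\[
L(z):=\sum_Hz^{o(H)}w^H .
\]
This is the mean of $\prod_{i<j}(1+w_{ij}\sigma_i\sigma_j)$ over independent spins of mean $z$. Hence $L(z)>0$ and $\E L(z)=1$. Let $\E_g$ denote expectation over a standard normal variable $g$. Linearizing $\eee^{J_0M^2/2}$ gives, for every real field $u$,
\begin{equation}\label{eq:HS}
Z(u)=Z_0\,\E_g\big[\cosh^N(V)\,L(\tanh V)\big],\qquad V:=u+\sqrt{J_0}\,g ,
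\end{equation}
where the random factor $Z_0$ does not depend on $u$.

Put $W:=L(0)$ and $\xi:=N^{-1/2}\sum_Pw^P$, where the sum runs over all paths with at least one edge. Let $\varsigma^2:=\hat a/(2(1-\hat a))$.

\begin{lemma}\label{lem:chaos}
The variables $W$ and $1/W$ are tight, and $\xi$ converges in distribution to $\mathfrak N_{0,\varsigma^2}$. For every sequence $z=O(N^{-1/4})$, the variable $L(z)$ is bounded in $L^2$ and
\[
L(z)-W\exp\big(\sqrt Nz^2\xi-\tfrac12\varsigma^2Nz^4\big)\to0\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
\emph{Step 1: truncation.} The monomials $w^H$ are orthogonal. Fix $\gamma>1$ with $\gamma\hat a<1$, and put $\nu=\gamma\E w_{12}^2$. Let $s_i$ be independent signs of mean $z^2$. Gaussian linearization and Hoeffding's lemma give
\[
\sum_Hz^{2o(H)}\nu^{|H|}=\E\prod_{i<j}(1+\nu s_is_j)\le\E\eee^{\nu(\sum_is_i)^2/2}\le\E_g\eee^{\sqrt\nu Nz^2g+N\nu g^2/2}=O(1).
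\]
So $L(z)$ is bounded in $L^2$, and any part of the sum involving only graphs with more than $K$ edges has norm $O(\gamma^{-K/2})$.

An isomorphism class of graphs with $k$ vertices and $e$ edges contributes $O(N^{k-e-o(H)/2})$ to the second moment. The exponent is additive over components. For a connected graph it is negative, unless the graph is a path or a cycle. Call paths and cycles with at most $K$ edges \emph{atoms}. Give a path $P$ the weight $z^2w^P$ and a cycle $C$ the weight $w^C$. Up to an error of norm $O(\gamma^{-K/2})+o(1)$, $L(z)$ is then the sum of the products of the weights over all sets of at most $K$ vertex-disjoint atoms.

\emph{Step 2: overlaps.} Consider a list of atoms, $b$ of which are paths, whose union has $k$ vertices and $e$ edges. The product of the weights has mean $0$ unless every edge is covered at least twice. In that case, all lists with the same pattern together contribute $O(N^{k-e-b/2})$.

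A component of the union which is a tree contains at least two paths. So no component has a positive exponent. The exponent vanishes only if the component consists of two copies of one path, or of copies of one cycle.

Apply this to the second moment of the sum over sets of at most $K$ distinct atoms which are not vertex-disjoint. Every pattern then has a negative exponent, so this sum tends to $0$ in $L^2$. The disjointness condition in Step 1 may therefore be dropped.

Next let $\xi_K$ be the part of $\xi$ coming from atoms, and put $\varsigma_K^2=\frac12\sum_{l=1}^K\hat a^l$. By the same count, only pairings contribute to the moments of $\xi_K$. Hence $\xi_K$ converges in distribution to $\mathfrak N_{0,\varsigma_K^2}$. Also $\|\xi-\xi_K\|_2=O(\gamma^{-K/2})$. Finally, $N^{-1}\sum_{|P|\le K}(w^P)^2\to\varsigma_K^2$ in probability: the mean converges, and pairs of paths sharing an edge contribute $O(1/N)$ to the variance.

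\emph{Step 3: factorization.} Let $\Sigma_1$ be the sum of the weights of the atoms and $\Sigma_2$ the sum of their squares. By Step 1, $\E\Sigma_1^2=\E\Sigma_2=O(1)$ uniformly in $K$. For complex $x$ we have $|1+x|\le\exp(\operatorname{Re}x+|x|^2/2)$. Cauchy's estimate on the circle of radius $2$ therefore bounds the $k$-th elementary symmetric polynomial of the weights by $2^{-k}\eee^{2|\Sigma_1|+2\Sigma_2}$. Consequently
\[
L(z)-\prod_{|C|\le K}(1+w^C)\prod_{|P|\le K}(1+z^2w^P)\to0
\]
in probability, as first $N\to\infty$ and then $K\to\infty$.

Taking $z=0$ shows that the first product approximates $W$. Since $w^C\ge-\tanh J_0\ge-\frac12$, this product is at least $\exp(\sum w^C-\sum(w^C)^2)$. So $1/W$ is tight. By Step 2, the logarithm of the second product equals $\sqrt Nz^2\xi_K-\frac12\varsigma_K^2Nz^4+o(1)$ in probability.
\end{proof}

The sequence $z$ in the lemma is arbitrary, so the convergence is uniform in $|z|\le RN^{-1/4}$ for fixed $R$. By the $L^2$ bound, it may be integrated against deterministic probability measures on this interval. Outside the interval we use $\E L(z)=1$ and Markov's inequality. Below, $o_P(1)$ denotes a term tending to $0$ in probability.

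\begin{proof}[Proof of Theorem \ref{thm:high}]
Let $v^2=N/(1-\lambda)$ and $u=O(1/v)$. Tilt the law of $V$ by $\eee^{NV^2/2}$. The result is a normal law with mean $u/(1-\lambda')$ and variance $J_0/(1-\lambda')$, under which $N^{1/4}V\to0$ in probability. The remaining factor $\cosh^N(V)\eee^{-NV^2/2}$ is at most $1$ and tends to $1$. Hence \eqref{eq:HS} and Lemma \ref{lem:chaos} give
\[
Z(u)=Z_0(1-\lambda')^{-1/2}\exp\Big(\frac{Nu^2}{2(1-\lambda')}\Big)\big(W+o_P(1)\big).
\]
For each real $s$ it follows that
\[
\log\av{\eee^{sM/v}}=\log\frac{Z(h+s/v)}{Z(h)}=shv+\frac{s^2}2+o_P(1).
\]
The continuity theorem for moment generating functions, applied along almost surely convergent subsequences, proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
Let $u=h+sN^{-3/4}$ and substitute $V=xN^{-1/4}$ in \eqref{eq:HS}. The exponent $N\log\cosh V-(V-u)^2/(2J_0)$ converges locally uniformly to $(\hat h+s)x+rx^2/2-x^4/12$. For large $N$ it is at most $O(1)-x^2$, because $V^2/2-\log\cosh V\gtrsim\min(V^2,V^4)$. By Lemma \ref{lem:chaos}, $Z(u)$ therefore equals, up to a factor independent of $s$,
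\[
W\int\exp\Big((\hat h+s)x+\frac{r+2\xi}2x^2-\Big(\frac1{12}+\frac{\varsigma^2}2\Big)x^4\Big)dx+o_P(1).
\]
Put $\zeta_N=2\xi$. For each $s$, the moment generating functions of $M/N^{3/4}$ and of $\mathfrak M_{r+\zeta_N}$ differ by $o_P(1)$. Since $\zeta_N$ is tight, the continuity theorem gives the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:low}}
The order of $\chi$ was found in Lemma \ref{lem:tree}. Put
\[
\Delta:=\kappa/m,\qquad\rho:=(Nm\kappa)^{-1/2}\to0,\qquad v:=\sqrt{N\chi}.
\]
We will use without comment that
\[
m^2\le\Delta\lesssim1,\quad \chi\asymp\frac1\Delta,\quad v\asymp Nm\rho,\quad\frac1v\asymp\kappa\rho,\quad\frac1{Nm}=\kappa\rho^2,\quad\frac1{N\Delta^2}\le\rho^2 .
\]
All fields in this section are at most $h+\kappa$. For $u\in[h,h+\kappa]$ we have $m\le m(u)\le m+\chi(u-h)\lesssim m$.

We consider the model $G$ on the vertices $\{0,\dots,n\}$ with couplings distributed as $J$, where $n\in\{N-1,N\}$. Put $t_j:=t_{0j}$ and $x:=M/(n+1)$. Further, let $S_i:=\sum_kJ_{ik}$ and $U_i:=u+\sum_kt_{ik}Y_k$. We write $G_j,G_{jk},\dots$ for $G$ without the edges from $0$ to the indicated vertices. The magnetizations in $G$ without the vertex $0$ are denoted by $y_1,\dots,y_n$. A bar denotes the average over the vertices. Finally,
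\[
\Gamma(u):=\|\chi_0(u)\|_{q_0},\qquad q_0:=2.001 .
\]
By GHS, $\Gamma$ is decreasing. The numerical exponents in this section are not optimized.

\begin{lemma}\label{lem:apriori}
For all $q$ we have $\E\av{|x|^q}\lesssim m^q$ and $\|Y_0\|_q+\|U_0\|_q\lesssim m$. Moreover, $\E Y_0(u)\le m(u)$.
\end{lemma}

\begin{proof}
For the moment bounds we may take $q$ even and, by GKS, $u=h+\kappa$. By \eqref{eq:insert} and GKS, every correlation function is concave in each $t_{ij}$. Jensen's inequality thus bounds $\E\av{x^q}$ by the corresponding moment of the Curie-Weiss model with $t_{ij}\equiv\lambda/N$ (compare \cite{FG}). In that model, the probabilities of $M=k+2$ and $M=k$ have the ratio
\[
\exp\big(2[u+(\lambda+O(1/N))z-\artanh z]\big),\qquad z=\frac{k+1}{n+2}.
\]
Lemma \ref{lem:tree}(a) gives $\lambda-1\le Cm^2-u/m(u)$, and $u/m(u)\gtrsim\Delta\gg1/N$. So the ratio is at most $\eee^{-\kappa}$ once $z\ge C'm$. A negative value of $M$ is less likely than its opposite. Hence the $q$-th moment of $M$ is $\lesssim(Nm+1/\kappa)^q\lesssim(Nm)^q$. In particular $\|\bar Y\|_q\lesssim m$.

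Insert the edges at $0$ one at a time. Lemma \ref{lem:edge}(b) and GKS give
\[
Y_0\le u+\sum_kt_kY_k^{G_k},\qquad Y_0\le Y_0^{G_k}+t_kY_k^{G_k}.
\]
Since $t_k$ is independent of $G_k$, \eqref{eq:binom} and GKS yield
\[
\E Y_0^q\le u\E Y_0^{q-1}+C\E[Y_0^{q-1}\bar Y]+2\Lambda\theta^{q-1}\E Y_0^q .
\]
For large $q$, H\"older's inequality gives $\|Y_0\|_q\lesssim m$. The bound on $U_0$ follows from $Y_k\le Y_k^{G_k}+Y_0$ and $(\sum_kt_kY_k^{G_k})^q\le S_0^{q-1}\sum_kt_k(Y_k^{G_k})^q$, again by independence.

For the last claim, let $Z_k$ be the magnetization at $0$ when only its edges to $1,\dots,k$ are present. Then $Z_k\le Z_{k-1}\oplus t_kY_k^{G_k}$. The variables $Z_{k-1}$ and $Y_k^{G_k}$ are increasing in the couplings and independent of $t_k$. By Harris' inequality, \eqref{eq:mixed} and \eqref{eq:hoeff},
\[
\E\varphi_c(Z_k\oplus w)\le\E\varphi_c(Z_{k-1}\oplus t_kY'\oplus w)\qquad\text{for all }c,w\in[0,1],
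\]
where $Y'$ is an independent copy of $Y_0$. Using this for $k=n,\dots,1$ gives $\Phi_{Y_0}\le\Phi_{TY_0}$. By \eqref{eq:lind}, $\Phi_{Y_0}\le\Phi_{T^kY_0}\le\Phi_{T^k1}\to\Phi_{X(u)}$. Now take $c=0$.
\end{proof}

In particular $\Gamma(u)\lesssim m/u$. Next we estimate the error in the cavity equations. Put
\[
\eps(u):=\big|Y_0^{G_1}-F_1(u,y)\big|+\big(Y_1^{G_1}-y_1\big),
\]
and let $\Omega$ be the value of $F_1+Y_0^{G_1}+Y_1^{G_1}$ at the field $h+\kappa$. Both are independent of $t_1$.

\begin{lemma}\label{lem:cavity}
We have $\E\,\eps(u)\lesssim m\Gamma(u)/N$ and $\E[\Omega\,\eps(u)]\lesssim m^2\Gamma(u)/N$.
\end{lemma}

\begin{proof}
Start with the vertex $0$ isolated and insert its edges one at a time. Lemma \ref{lem:edge}(a)--(c) and GKS give
\begin{align*}
Y_1^{G_1}-y_1&\le\sum_{k\ne1}t_k\big[\eee^{2S_0}(Y_0C_{k1}+Y_kC_{01})\big]^{G_{1k}},\\
\big|Y_0^{G_1}-F_1\big|&\le\sum_{k\ne1}t_k\big[\eee^{2S_0}(Y_0+Y_k)C_{0k}+Y_k-y_k\big]^{G_{1k}},\\
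Y_k^{G_{1k}}-y_k&\le\sum_{l\ne1,k}t_l\big[\eee^{2S_0}(Y_0C_{lk}+Y_lC_{0k})\big]^{G_{1kl}}.
\end{align*}
By Lemma \ref{lem:edge}(a), $\Omega$ is at most a constant times $U_0+Y_0+Y_1+Y_k+Y_l$, evaluated in $G_{1kl}$ at the field $h+\kappa$. The analogous bound holds for $G_{1k}$.

After these bounds, the factors $t_k$ and $t_l$ are independent of everything they multiply, and we integrate them out. Then we return to $G$ by GKS and Lemma \ref{lem:edge}(c), at the cost of a constant. Let $V_i:=\eee^{4S_i}+m^{-4}(U_i+Y_i)^4$, taken at the field $h+\kappa$. Exchangeability gives
\[
m^{-1}\E\eps+m^{-2}\E[\Omega\eps]\lesssim\sum_{i,j,k\in\{0,1,2,3\},\ j\ne k}\E[V_iC_{jk}].
\]
In each term one of $j,k$, say $k$, differs from $i$. Averaging over $k\notin\{i,j\}$ gives $\E[V_iC_{jk}]\le\E[V_i\chi_j]/(n-1)$. This is $\lesssim\Gamma/N$ by Lemma \ref{lem:apriori}.
\end{proof}

We can now prove a law of large numbers for fields that are not too small. Put
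\[
I:=\{u\in[h,h+\kappa]:u\ge\tfrac12\kappa\rho^{0.99}\},\qquad K(u):=1+\Delta\Gamma(u).
\]
On $I$ we have $K(u)\lesssim\kappa/u\lesssim\rho^{-0.99}$.

\begin{proposition}\label{prop:lln}
Let $u\in I$.
\begin{enumerate}
\item[(a)] $\|\bar Y(u)-m(u)\|_2\lesssim m\big(\sqrt{J_*}\,\rho K(u)+\rho^{1.999}K(u)^2\big)$.
\item[(b)] If $u\ge\kappa\rho^{1/2}$ and all $t_{ij}$ are multiplied by $1-\Delta\rho^{1/4}$, then still $\E Y_0(u)\ge m(u)-Cm\rho^{1/4}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat both cases together by multiplying the $t_{ij}$ by $1-\delta$, where $\delta\in\{0,\Delta\rho^{1/4}\}$. Lemmas \ref{lem:apriori} and \ref{lem:cavity} remain valid, with $\Gamma$ and $K$ referring to the modified model. The map $T$ and the variable $X=X(u)$ refer to the original couplings. Put
\[
L:=\rho^{-0.001},\qquad c_*:=\min(1,Lm),\qquad\eta:=\kappa\big(L\rho^2K^2+\delta/\Delta\big).
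\]
Note that $\eta/\kappa\to0$ uniformly on $I$.

\emph{Step 1: the variance.} By the Efron-Stein inequality, Lemma \ref{lem:edge}(a),(c) and $\E t^2\le J_*\lambda/N$,
\begin{equation}\label{eq:ES}
\Var\bar Y\le\sum_{i<j}\E(\bar Y-\bar Y^-)^2\lesssim\frac{J_*}N\E[Y_1^2\chi_2^2]\lesssim\frac{J_*m^2\Gamma^2}N\le J_*m^2\rho^2K^2 .
\end{equation}
The same computation applies to $\bar y$, with an extra factor $\eee^{4S_0}$ inside the expectation. Since $q_0>2$, we get $\Cov(y_1,y_2)\le2\Var\bar y\lesssim m^2\rho^2K^2$.

\emph{Step 2: an approximate fixed point.} We claim that
\begin{equation}\label{eq:approx}
\Phi_{y_1}(c)\ge\Phi_{Ty_1}(c)-C\eta,\qquad0\le c\le c_* .
\end{equation}
The variables $Y_0^{G_1}$ and $Y_1^{G_1}$ have the same law. Hence $\Phi_{y_1}(c)\ge\E\varphi_c(F_1(u,y))-\E\eps$, and $\E\eps\lesssim\kappa\rho^2K$.

We now replace $y_n,\dots,y_2$ in $F_1$ successively by independent copies. At step $k$ write $F_1=Z\oplus t_ky_k\oplus w$. Here $Z$ contains the field and the inputs $j<k$, and $w$ contains the inputs already replaced. Condition on $w$ and on the couplings at $0$. By Harris' inequality, the integrand $\Cov(\mathbf 1_{Z>s},\mathbf 1_{y_k>s'})$ in \eqref{eq:hoeff} is non-negative. Its integral is
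\[
\Cov(Z,y_k)\le\sum_jt_j\Cov(y_1,y_2),
\]
because $\sum_{1<j<k}t_jy_j-Z$ is increasing in $y$. Split \eqref{eq:hoeff} according to whether $\max(s,s')\le Lm$, and use \eqref{eq:mixed}. The error at step $k$ is then at most a constant times
\[
\E t_k\cdot\Big(Lm\Cov(y_1,y_2)+\E\big[(c+Z+y_k+w)Zy_k\,\mathbf 1_{\max(Z,y_k)>Lm}\big]\Big).
\]
All moments of $Z/m$, $y_k/m$ and $w/m$ are bounded. So the last expectation is $\lesssim m^3\rho^2$, and the sum over $k$ is $\lesssim\eta$. Restoring the at most two missing inputs of $T$ and removing the factor $1-\delta$ costs $O(m/N+\delta m)\lesssim\eta$. This proves \eqref{eq:approx}.

\emph{Step 3: sliding.} Let $s\in[0,1]$ be maximal such that $D:=\Phi_{y_1}-\Phi_{sX}\ge0$ on $[0,c_*]$. Since $x/2\le\varphi_c(x)\le x$,
\begin{equation}\label{eq:s}
\min\Big(1,\frac{\E y_1}{2m(u)}\Big)\le s\le\frac{\E y_1}{m(u)} .
\end{equation}
Suppose that $s<1$. Then $D(c)=0$ for some $c\le c_*$.

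On all of $[0,1]$ we have $D(c')\ge D(0)-c'\E y_1^2\ge-Cm^2c'$. In \eqref{eq:lind}, the argument $t_j(c\oplus Z_j)$ can exceed $c_*$ only if $c_*=Lm$ and $Z_j>(1-\theta)Lm$. The moment bounds therefore give $\Phi_{Ty_1}(c)\ge\Phi_{T(sX)}(c)-Cm^3\rho^2$.

Let $\mathbf X=(X_j)_{j\le N}$. By the definition of $\gap$,
\[
F(u,s\mathbf X)-sF(u,\mathbf X)=s\int_s^1\gap(u,s'\mathbf X)\,\frac{ds'}{s'^2}.
\]
So \eqref{eq:Egap} yields $\Phi_{T(sX)}(c)-\Phi_{sX}(c)\gtrsim(1-s)(u+sm^3)$. Together with \eqref{eq:approx} and $D(c)=0$, this shows that
\begin{equation}\label{eq:dich}
(1-s)(u+sm^3)\lesssim\eta ,
\end{equation}
which is trivially true for $s=1$ as well.

If $u=h+\kappa$ or $s\ge\frac18$, then \eqref{eq:dich} gives $1-s\lesssim\eta/\kappa$, and hence $\E y_1(u)\ge m(u)/2$. Suppose the last inequality holds at $u'=\min(2u,h+\kappa)$. By concavity, $\E y_1(u)\ge\frac12\E y_1(u')\ge m(u)/4$, so $s\ge\frac18$ at $u$ by \eqref{eq:s}. By dyadic induction, $1-s\lesssim\eta/\kappa$ on all of $I$, with a constant that does not deteriorate. Thus
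\[
m(u)\ge\E Y_0\ge\E y_1\ge m(u)-Cm\eta/\kappa .
\]
This proves (b) and, together with \eqref{eq:ES}, also (a).
\end{proof}

The next step extends the law of large numbers down to zero field. Put
\[
h_0:=\max(h,\kappa\rho^{31/16}),\qquad u_*:=2\kappa\rho^{1/2}.
\]

\begin{proposition}\label{prop:small}
\begin{enumerate}
\item[(a)] If $h\le\kappa\rho^{1/2}$, then $\E\av{(|x|-m)^2}\lesssim m^2\rho^{1/4}$ for all fields $u\in[0,u_*]$.
\item[(b)] $\|\bar Y(u)-m(u)\|_2\lesssim m\rho^{1/16}$ for all $u\in[h_0,h+\kappa]$.
\item[(c)] $\int_{h_0}^{h_0+2/v}\Gamma(u)\,du\lesssim m\rho^{1/65}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Here $1-\lambda\le h/m\lesssim\rho^{1/2}$, so $\lambda\ge\frac12$. Let $f(s)$ be $\E\log(Z(u_*)/Z(0))$ for the model in which all $t_{ij}$ are multiplied by $s\in[0,1]$. Then $0\le f(s)\lesssim Nmu_*$. Let $c_*'$ and $c_0'$ be the values of $\av{\sigma_0\sigma_1}^{G_1}$ in this model at the fields $u_*$ and $0$. Since $c_*'\ge c_0'$,
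\[
f'(s)=\binom{n+1}2\E\Big[\frac{t_1c'_*}{1+st_1c'_*}-\frac{t_1c'_0}{1+st_1c'_0}\Big]\gtrsim N\,\E[c_*'-c_0'].
\]
Let $\delta=\Delta\rho^{1/4}$ and $s\in[1-\delta,1]$. By GKS, $\E c_0'$ is at most the zero-field value of $\E\av{x^2}$ in the original model. Inserting the edge $\{0,1\}$ raises $\av{\sigma_0\sigma_1}$ by at most $t_1$. So GKS, Harris' inequality and Proposition \ref{prop:lln}(b) give
\[
\E c_*'\ge m^2(1-C\rho^{1/4})-\lambda/N .
\]
Integrate over $s$, and note that $mu_*/\delta=2m^2\rho^{1/4}$ and $1/N\lesssim m^2\rho^2$. We obtain
\[
\E\av{x^2}\ge m^2(1-C\rho^{1/4})\qquad\text{at zero field.}
\]

At the field $u_*$, Proposition \ref{prop:lln}(a) gives
\[
\E\av{(x-m)^2}=\frac{\E\chi_0}{n+1}+\E(\bar Y-m)^2\lesssim m^2\rho .
\]
By Lemma \ref{lem:apriori} and the Cauchy-Schwarz inequality, $\E\av{x^4}\le m^4(1+C\rho^{1/2})$ at this field. By GKS, both moment bounds hold for all $u\in[0,u_*]$. Therefore $\E\av{(x^2-m^2)^2}\lesssim m^4\rho^{1/4}$, which implies (a).

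(b) For $u\ge\kappa\rho^{1/2}$ this follows from Proposition \ref{prop:lln}(a). In the remaining case (a) applies. We have $\bar Y(u)=\av{|x|\tanh(u|M|)}$ and $|x|(1-\tanh(u|M|))\le1/(Nu)$. Hence
\begin{equation}\label{eq:smallu}
\|\bar Y(u)-m\|_2\lesssim m\rho^{1/8}+\frac1{Nu}\lesssim m\rho^{1/16},\qquad h_0/2\le u\le u_* .
\end{equation}
It remains to note that $0\le m(u)-m\lesssim m\rho^{1/2}$ for $u\in[h,u_*]$.

(c) If $h>\kappa\rho^{1/2}$, use $\Gamma\lesssim m/h$. Otherwise, concavity gives $\chi_0(u)\le2D/u$ with $D=Y_0(u)-Y_0(u/2)$, and $\E D\lesssim m\rho^{1/16}$ by \eqref{eq:smallu}. Since $\E D^3\le(\E D)^{3/4}(\E D^9)^{1/4}$, we get $\Gamma(u)\lesssim m\rho^{1/64}/u$. Integration contributes a factor $O(\log(1/\rho))$.
\end{proof}

We come to the central estimate. Take $n=N$. Then $G$ without the vertex $0$ is the model of Theorem \ref{thm:low}, and $N\bar y(u)=\partial_u\log Z(u)$. The results above apply to $\bar y$ as well, by the case $n=N-1$. Put
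\[
h_1:=h+\kappa\rho^{0.99},\qquad h_2:=h+\kappa\rho^{1/24},
\]
so that $h_0+2/v<h_1<h_2$. Let $\ell$ be the affine function which agrees with $\bar y$ at $h_1$ and $h_2$. By concavity, $\ell\ge\bar y$ on $[h_0,h_1]$.

\begin{proposition}\label{prop:affine}
The slope of $\ell$ is $\chi(1+O(\rho^{1/48}))$ in $L^2$, and
\[
N\int_{h_0}^{h_0+2/v}\big(\ell(u)-\bar y(u)\big)\,du\to0\quad\text{in probability.}
\]
\end{proposition}

\begin{proof}
The first claim follows from Proposition \ref{prop:small}(b) and Lemma \ref{lem:tree}(b), since $\frac1{16}-\frac1{24}=\frac1{48}$.

For the second, fix $u\in[h_0,h_0+2/v]$. Apply Lemma \ref{lem:pair}(b) to the magnetizations $y_j(\cdot)$, with $u_1=h_1$ and $u_2=h_2$. Here
\[
\alpha\lesssim\rho^{0.99-1/24},\qquad\mathcal D\bar y=(1-\alpha)\big(\ell(u)-\bar y(u)\big).
\]
We take expectations and estimate the terms one by one.

In the $j$-th summands of $A$ and $B$, replace $F_j$ by $Y_0^{G_j}$ and $y_j$ by $Y_j^{G_j}$, at both fields. The two resulting expressions have the same expectation, because exchanging the vertices $0$ and $j$ turns one into the other. Lemma \ref{lem:cavity} and the monotonicity of $\Gamma$ bound the cost of this replacement:
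\[
|\E(B-A)(h_i)|\lesssim\lambda\,\E\big[\Omega(\eps(u)+\eps(h_i))\big]\lesssim\lambda m^2\Gamma(u)/N,\qquad i=1,2 .
\]

By Proposition \ref{prop:small}(b), $\|\bar y(h_2)-\bar y(u)\|_2\lesssim m\rho^{1/24}$. So Lemma \ref{lem:pair}(c) applies with $\eta=C\rho^{1/24}$, and $\alpha\,\E\Xi(h_2)\lesssim\lambda m^4\rho^{1.01}$.

For the left-hand side let $\mathcal A:=\{\bar y(h_0)\ge m/2\}$, an event whose probability tends to $1$. Numbers in $[0,1]$ with sum $\Sigma$ satisfy $e_3\ge\Sigma^2(\Sigma-3)/6$, and $Nm\to\infty$. Hence on $\mathcal A$ we have $e_3((y_k)_{k\ne j})\gtrsim N^3m^3$ for every $j$. Integrate \eqref{eq:gap} over the couplings at $0$. On $\mathcal A$, the conditional mean of $t_j\gap_j$ is then at least a constant times
\[
\frac\lambda N(h+\lambda^3m^3)\gtrsim\frac{\lambda\kappa}N ,
\]
where we used $m\le2h$ in the case $\lambda\le\frac12$.

Altogether,
\[
\kappa\,\E\big[\mathbf 1_{\mathcal A}(\ell(u)-\bar y(u))\big]\lesssim m^4\rho^{1.01}+m^2\Gamma(u)/N .
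\]
Multiply by $N/\kappa$ and integrate over $u$. By Proposition \ref{prop:small}(c) and $m^3\le\kappa$, the result is $O(\rho^{0.01}+\rho^{1/65})$.
\end{proof}

The last ingredient is needed only for the deterministic centering.

\begin{proposition}\label{prop:center}
If $J_*\to0$, then $\|\bar Y(h_1)-m(h_1)\|_2=o(m\rho)$.
\end{proposition}

\begin{proof}
Write $q=q_0$. By Lemma \ref{lem:edge}(d),
\[
\E\chi_0^q\le\E\chi_0^{q-1}+2\sum_k\E[J_{0k}\chi_0^{q-1}\chi_k],
\]
and
\[
\chi_0^{q-1}\chi_k\lesssim\big[\chi_0^{q-1}\chi_k+J_*(\chi_0^q+\chi_k^q)\big]^{G_k}.
\]
Integrate out $J_{0k}$ and return to $G$ by Lemma \ref{lem:edge}(c). This gives
\[
\E\chi_0^q\lesssim\E\chi_0^{q-1}+\E[\chi_0^{q-1}\bar\chi]+J_*\E\chi_0^q ,
\]
where $\bar\chi$ is the average of the $\chi_i$. Since $J_*\to0$, we conclude that $\Gamma\lesssim1+\|\bar\chi\|_q$.

On $I$, Proposition \ref{prop:lln}(a) gives
\begin{equation}\label{eq:dev}
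\|\bar Y(u)-m(u)\|_2\lesssim m\rho K(u)\big(\sqrt{J_*}+\rho^{0.009}\big).
\end{equation}
Interpolating with Lemma \ref{lem:apriori} yields $\|\bar Y(u)-m(u)\|_q\lesssim m(\rho K(u))^{0.999}$.

Let $w=\kappa\rho^{0.99}/220$. By concavity, $\bar\chi(u)\le(\bar Y(u)-\bar Y(u-w))/w$. For $u,u-w\in I$ we also have $m(u)-m(u-w)\le\chi w$. Therefore
\[
K(u)\lesssim1+\frac\kappa w\big(\rho K(u-w)\big)^{0.999}\lesssim1+\rho^{0.009}K(u-w).
\]
Start from $K(h_1-110w)\lesssim\rho^{-0.99}$ and iterate $110$ times. We obtain $K(h_1)\lesssim1$, and \eqref{eq:dev} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Put $b_N:=N\ell(h_0)$. By Proposition \ref{prop:affine} and Lemma \ref{lem:tree}(b),
\begin{equation}\label{eq:b}
b_N=N\bar y(h_1)-N\chi(h_1-h_0)+o_P(v)=Nm+N\big(\bar y(h_1)-m(h_1)\big)+o_P(v).
\end{equation}
Hence $b_N/(Nm)\to1$ and $b_N/v\to\infty$ in probability.

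Consider first the Gibbs measure with field $h_0$. By Proposition \ref{prop:affine}, uniformly in $s\in[0,2]$,
\[
\log\av{\eee^{s(M-b_N)/v}}=N\int_{h_0}^{h_0+s/v}\big(\bar y(u)-\ell(h_0)\big)\,du=\frac{s^2}2+o_P(1).
\]
Pass to a subsequence along which the error tends to $0$ almost surely. Tilt the law of $(M-b_N)/v$ by the exponential function. The moment generating function of the tilted law converges on $[-1,1]$, so this law converges to the normal law with mean $1$ and variance $1$. Undoing the tilt against test functions of compact support shows that the law of $(M-b_N)/v$ converges vaguely, hence weakly, to $\mathfrak N_{0,1}$. Since $b_N/v\to\infty$, the same holds for $|M|$. This proves (1) if $h_0=h$.

Now let $h<h_0$, so that $Nmh_0=\rho^{-1/16}$. The law of $|M|$ at the field $h$ has a density proportional to $\cosh(h|M|)/\cosh(h_0|M|)$ with respect to its law at the field $h_0$. By Proposition \ref{prop:small}(a), the event $\{\,||M|-Nm|\le Nm\rho^{1/10}\}$ has mass $1-o_P(1)$ under both laws. On this event the density varies by a factor $\exp(O(\rho^{1/10-1/16}))\to1$. So the total variation distance between the two laws tends to $0$ in probability, and (1) follows.

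If $J_*\to0$, then \eqref{eq:b} and Proposition \ref{prop:center}, applied with $n=N-1$, give $b_N=Nm+o_P(v)$. This proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $J_*\to0$ and $\lambda\to\beta$. By Lemma \ref{lem:tree}(a), $m$ is bounded away from $0$. So Theorem \ref{thm:low}(2) applies, and it remains to find the limit of $\chi$.

Fix $u\ge h$. The sum in \eqref{eq:rde} has mean $\lambda m(u)+o(1)$ and variance $O(J_*)$. Hence $m(u)$ converges to the positive solution $z(u)$ of $z=\tanh(\beta z+u)$. By the uniform estimate in Lemma \ref{lem:tree}(b), $\chi$ converges to the right derivative of $z(\cdot)$ at $h$. This derivative equals $(1-z^2)/(1-\beta(1-z^2))$.
\end{proof}

\end{document}
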